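\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{\textsc{Random Attention in a Heterogeneous Population}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether preferences can be separated from attention when both vary across people, their correlation is unrestricted, and each person is observed once. We work in the reference-dependent random attention model of Kovach and Suleymanov. Separation fails on a finite set of alternatives, but is possible on a continuum, even when attention depends on the whole menu. If attention is continuous at the reference, choices identify the distribution of marginal rates of substitution among those who consider at least two other alternatives. If attention is smooth and consideration sets grow without bound, choices identify the distribution of analytic indifference surfaces, and hence demand under full attention. With independent attention, preferences need only be continuous. Two axioms then characterize aggregate behavior, and status quo bias splits uniquely into an attention effect and a preference effect.
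\end{abstract}

\section{Introduction}

A household that renews its health plan may like the plan, or it may not have looked at the others. The same doubt attaches to a worker who keeps the default pension fund and to a customer who never changes supplier. A regulator needs to know which explanation is right, since reminders help only in the second case. \citet{KS}, henceforth KS, settle the matter for a single decision maker (DM). In their Reference-Dependent Random Attention Model (RD-RAM), her preference is identified however her attention responds to the menu and the reference.

Market shares come from many people, and this creates three difficulties. First, people differ in both preferences and attention. Second, the two are plausibly correlated, so that those who switch are a selected sample. Third, the reference may affect preferences themselves, through switching costs or loss aversion. KS leave the heterogeneous model open, and caution that it may restrict behavior very little. Other work obtains point identification by assuming independence, by excluding some variable from attention, or by observing people repeatedly. Without such devices it obtains bounds (see Section~\ref{sec:lit}).

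We study a \textbf{heterogeneous RD-RAM}, in which preferences and attention rules have an arbitrary joint distribution. The primitive is that of KS: choice frequencies from finite menus with an observed reference. We first show that on a finite set of alternatives the preference distribution is not identified, even under independent attention (Proposition~\ref{prop:finite}). We then let the alternatives be lotteries or attribute vectors, so that a menu can contain near duplicates.

Our main identification results concern the general model. We require only that attention behave regularly as the menu shrinks toward the reference. If it is continuous there, choices reveal how many people consider at least two alternatives besides the reference, together with the distribution of their marginal rates of substitution (Theorem~\ref{thm:first}). For expected utility, this is the distribution of their preferences. If attention is smooth, people who consider more alternatives reveal more Taylor coefficients of their indifference surfaces. For analytic preferences and unbounded consideration sets, the distribution of the whole surface is identified (Theorem~\ref{thm:jets}). Varying the reference then recovers what the population would choose from every menu under full attention. The conditions on the size of consideration sets can be checked in the data.

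We next turn to two of the special cases studied by KS. Under Constant Random Attention, linear preferences are identified without continuity of attention, and in the presence of unknown switching costs (Theorem~\ref{thm:cra}). Under Independent Random Attention, we can drop all structure on preferences other than continuity and give a complete characterization (Theorem~\ref{thm:ira}). Its main axiom, Alternation, fixes the direction in which duplicates of various alternatives affect a choice probability. We also describe exactly what this model identifies (Theorem~\ref{thm:unique}).

Section~\ref{sec:model} sets up the model and Section~\ref{sec:results} presents the results. Section~\ref{sec:discussion} discusses their implications, their limits, and earlier work. Proofs are in Appendix~\ref{sec:proofs}.

\section{Model}\label{sec:model}

\subsection{Heterogeneous Random Attention}

Let $X$ be a set of alternatives. A choice problem consists of a finite menu $S\subseteq X$ and a reference $r\in S$. The analyst observes the share $p_r(x,S)$ of people who choose each $x\in S$.

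A DM has a linear order $\succ$ on $X$ and an attention rule $\mu$. For each menu $S\ni r$, the rule gives a probability distribution $\mu(\cdot,S)$ over consideration sets $D$ with $r\in D\subseteq S$. We say that $\succ$ \emph{refines} a utility $U$ if $U(x)>U(y)$ implies $x\succ y$.

\begin{definition}
A \textbf{population} is a probability space of DMs $(\succ,\mu)$. It \emph{generates} $p_r$ if, for all $x$ and $S$,
\[
p_r(x,S)=\E\Big[\sum_{D:\ x=\max(\succ,D)}\mu(D,S)\Big].
\]
\end{definition}

All comparisons, utilities and attention probabilities are taken to be measurable. The joint distribution of $\succ$ and $\mu$ is the same for all menus, but it may change with $r$. We say that $p_r$ \emph{determines} an object within a class of populations if the object is the same for all members of the class that generate $p_r$.

Write $X'=X\setminus\{r\}$. The three special cases in KS have the following population versions, in which every parameter is specific to the DM.
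\begin{enumerate}
\item \emph{Independent Random Attention} \citep[IRA;][]{MM}. Each $x\in S\setminus\{r\}$ is considered independently, with probability $\gamma(x)\in(0,1]$.
\item \emph{Luce Random Attention} \citep[LRA;][]{BR}. The probability $\mu(D,S)$ is proportional to a weight $\pi(D)>0$.
\item \emph{Constant Random Attention} \citep[CRA;][]{Aguiar}. The DM has a set $Q\subseteq X'$ and considers $(Q\cap S)\cup\{r\}$. Any randomness in $Q$ is absorbed into the population.
\end{enumerate}

\subsection{Finitely Many Alternatives}

KS work with a finite $X$. On that domain, correlation defeats identification even under IRA and even when the reference has no effect on preferences.

\begin{proposition}\label{prop:finite}
Let $X$ be finite. Suppose each $p_r$ is generated by an IRA population with $0<\gamma<1$, and that these populations share a preference distribution $\nu$. Then the same is true with any $\nu'$ in place of $\nu$, provided that $\nu'$ has the same support as $\nu$ and is close enough to it.
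\end{proposition}

The reason is that some people notice nothing, and their preferences can be reassigned freely. From now on, $X$ is a nonempty open convex subset of $\R^d$. It may consist of the full-support lotteries over $d+1$ prizes, or of products described by $d$ attributes. Menus remain finite.

\section{Identification and Characterization}\label{sec:results}

Fix a reference $r$ and let $[N]=\{1,\dots,N\}$. For distinct $x_1,\dots,x_N\in X'$ and $I\subseteq[N]$, write
\[
\mu_I(x_1,\dots,x_N)=\mu\big(\{r\}\cup\{x_i:i\in I\},\ \{r,x_1,\dots,x_N\}\big).
\]

\begin{definition}
Attention is \textbf{continuous at $r$} if, for every DM, $N$ and $I$, the function $\mu_I$ has a limit as $(x_1,\dots,x_N)\to(r,\dots,r)$. It is \textbf{smooth at $r$} if, for every $N$, each $\mu_I$ extends to a $C^N$ function on a nonrandom neighborhood of $(r,\dots,r)$, with derivatives up to order $N$ bounded by an integrable random variable.
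\end{definition}

Picture a household offered $N$ slight variants of its current plan. Continuity says that the exact sizes of the variations eventually stop mattering for which variants it reads about. How many it reads about may depend in any way on $N$, on the plan and on its tastes. Attention in menus away from $r$ is unrestricted. The assumption does exclude rules based on exact ranks, such as reading only about the two cheapest variants.

A menu is unordered, so the limit of $\mu_I$ depends on $I$ only through its size. Let each DM draw a set $I$ from her limiting distribution, and put $J_N=|I|$. This is the number of variants she considers when $N$ are offered.

We call a preference \emph{differentiable at $r$} if it refines a utility that is differentiable at $r$ with nonzero gradient. The unit vector $u$ in the direction of the gradient records the DM's marginal rates of substitution. For linear utility, including expected utility, $u$ is the entire preference up to the breaking of ties.

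\begin{theorem}\label{thm:first}
Consider populations whose preferences are differentiable at $r$ and whose attention is continuous at $r$. Within this class, $p_r$ determines
\[
\PP(u\in E,\ J_N=j)\qquad\text{for every Borel set $E$ and all }2\le j\le N.
\]
It therefore determines $\beta=\sup_N\PP(J_N\ge2)$, and the values of $\PP(u\in E)$ in two populations that generate $p_r$ differ by at most $1-\beta$. In particular, the distribution of $u$ is identified when $\beta=1$.

Within the subclass where $u\cdot\bar v>0$ almost surely for a given vector $\bar v$, the same statements hold with $1$ in place of $2$.
\end{theorem}

The last sentence covers monetary lotteries, where everyone prefers to shift probability toward the largest prize. There the only people whose tastes escape the analyst are those who look at nothing.

The idea of the proof is to put some alternatives at distance of order $\varepsilon$ from $r$ and the rest at distance of order $\varepsilon^2$. For the purpose of choice the second group is interchangeable with $r$, but it keeps the size of the menu fixed. Moving an alternative into this group thus removes it from the competition while leaving attention unchanged in the limit. Inclusion and exclusion then isolate the people who consider any given number of alternatives.

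Two examples show that the threshold of two and the reference both matter.

\begin{example}[One alternative is too few]
Let $d\ge2$, and suppose everyone considers $r$ and one of the other $N$ alternatives, drawn uniformly. Half of the DMs have a linear preference with direction $u$ and half have the reverse order. Each alternative other than $r$ is chosen with probability $1/(2N)$, whatever $u$ is. Mixing in a share $\beta$ of fully attentive DMs shows that the bound $1-\beta$ is attained.
\end{example}

\begin{example}[No reference]
Suppose no alternative is always considered, and that choice from binary menus is uniformly random. In larger menus, 60\% of the DMs maximize $\succ$ over a random pair, and 40\% maximize the reverse order over a random triple. On a menu $x\succ y\succ z$ the shares are $(0.4,\,0.2,\,0.4)$. Shares in larger menus are averages over triples. Exchanging $\succ$ with its reverse therefore changes no choice probability, although it reverses the majority's preference.
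\end{example}

We now go beyond first derivatives. Let $d\ge2$ and $X=T\times\R$, where $x=(t,y)$ consists of attributes $t$ and money $y$. Normalize $r=(0,0)$. Suppose each preference refines a continuous utility $U$ that is strictly increasing in money, and that there is a $C^\infty$ function $f:T\to\R$ with $U(t,f(t))=U(r)$. We call $f$ the DM's \emph{compensation function}. Its graph is her indifference surface through $r$, and $-f(t)$ is her willingness to pay for $t$. For $L\ge1$, let $\theta_L$ be the vector of Taylor coefficients of $f$ at $0$ of orders $1$ through $L$. It has $m_L=\binom{L+d-1}{L}-1$ entries.

\begin{theorem}\label{thm:jets}
Consider populations with such compensation functions whose attention is smooth at $r$.
\begin{enumerate}
\item[(i)] Within this class, $p_r$ determines $\PP(\theta_L\in E,\ J_N=j)$ for every $L$, every Borel set $E$ and all $m_L\le j\le N$. In particular, it determines whether
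\begin{equation}\label{eq:unbounded}
\sup_N\PP(J_N\ge j)=1\quad\text{for every }j.
\end{equation}
\item[(ii)] If \eqref{eq:unbounded} holds, then within the subclass where $f$ is real analytic, $p_r$ determines the distribution of $(f(t_1),\dots,f(t_n))$ for all $t_1,\dots,t_n\in T$.
\end{enumerate}
\end{theorem}

Thus $m_L$ considered alternatives reveal $m_L$ coefficients. In a parametric family where $\theta_L$ pins down the preference, consideration sets of bounded size are enough. Part (ii) permits income effects and infinite-dimensional heterogeneity.

Condition \eqref{eq:unbounded} allows the fraction of the menu that people consider to tend to zero. It holds for IRA whenever each DM's $\gamma(x)$ has a positive limit as $x\to r$, since her $J_N$ is then binomial. It holds for LRA whenever her weight on $r$ together with $j$ other alternatives has a limit $\pi_j>0$. Indeed, her odds of $J_N=j$ against $J_N=j+1$ are $(j+1)\pi_j/((N-j)\pi_{j+1})$, which tends to zero. In both cases $\beta=1$. The analyst need not know which attention model is correct, and different people may follow different models.

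Apart from ties, $r$ is a DM's best alternative in $S$ exactly when the rest of $S$ lies below her indifference surface through $r$. Taking each alternative in turn as the reference gives the following.

\begin{corollary}
Suppose the hypotheses of Theorem~\ref{thm:jets}(ii) hold at every reference, the distribution of utilities does not depend on the reference, and any two distinct alternatives tie with probability zero. Then $\{p_r\}_{r\in X}$ determines $\PP(x=\max(\succ,S))$ for every menu $S$ and every $x\in S$.
\end{corollary}

The analyst therefore learns everything she could have learned from a fully attentive population.

\subsection{Constant Random Attention}

A DM with a switching cost ignores all slight variants of the reference, so the preceding results do not cover her. When attention does not depend on the menu, we can allow switching costs and also dispense with continuity.

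A \emph{linear CRA population} consists of triples $(u,c,Q)$, where $u$ is a unit vector and $c\ge0$. The DM maximizes $u\cdot x$ over the alternatives in $Q\cap S$ with $u\cdot(x-r)>c$, and keeps $r$ if there are none. As in \citet{GP}, we assume $\PP(u\cdot x=u\cdot y)=0$ for $x\ne y$. The joint distribution is otherwise arbitrary. Fix a countable dense set $X_0\subseteq X'$, and let
\[
A=\{x\in Q\cap X_0:\ u\cdot(x-r)>c\}
\]
be the set of its elements to which the DM would switch. Recall that $A$ is \emph{somewhere dense} if its closure has nonempty interior.

\begin{theorem}\label{thm:cra}
Within the class of linear CRA populations, $p_r$ determines
\[
\PP(u\in E,\ A\text{ is somewhere dense})\qquad\text{for every Borel set }E.
\]
Within the subclass where $Q\cap X_0$ is almost surely dense in $X$, it determines the joint distribution of $(u,c,A)$ on the event $A\neq\emptyset$.
\end{theorem}

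If everyone would switch to a dense subset of some small region, the data reveal this fact and identify the distribution of $u$. The region may differ across people, and a DM may be blind to everything outside it. The uniqueness of random expected utility \citep{GP} thus survives limited attention. The proof finds a point at which the DM's noticed improvements fill out a half-ball, whose orientation is $u$.

\subsection{Independent Random Attention}

We now characterize IRA populations, with no linearity or differentiability of preferences. Let
\[
a(x)=\gamma(x)\one\{x\succ r\}
\]
be the probability that the DM switches to $x$ when it is the only offer.

\begin{definition}\label{def:cont}
An IRA population is \textbf{continuous} if, whenever $x_n\to x$ and $y_n\to y$ in $X'$ with $x\neq y$, we have $a(x_n)\to a(x)$ in probability and $\PP(x\succ y\succ r,\ y_n\succ x_n)\to0$.
\end{definition}

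This holds if $\gamma$ is continuous and preferences are \emph{standard}, in the following sense: each refines a utility that is continuous on $X'$, and any two distinct alternatives tie with probability zero. The utility may jump at $r$, so switching costs are allowed.

A \emph{multiset} is a function $k:X'\to\{0,1,2,\dots\}$ with finite support. We write $k+x$ for $k$ with one more copy of $x$. Consider menus $\{r,x_1^n,\dots,x_N^n\}$ in which each entry $x_i^n$ converges in $X'$. They \emph{converge to $k$} if, for every $x$, exactly $k(x)$ entries converge to $x$. These entries form the \emph{cluster} of $x$. The cluster of $r$ is $\{r\}$.

\begin{axiom}[Continuity]
Along any sequence of menus that converges to a multiset, the total choice probability of each cluster converges.
\end{axiom}

Interleaving two sequences shows that the limit depends only on $k$. We denote it by $p_r(x,k)$. It agrees with the original rule when $k$ has no repeated elements.

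To motivate the second axiom, suppose an insurer lists one more near copy of plan $x$. The new listing matters only to households that overlooked the earlier ones and every better plan. It raises the share of $x$, but by less when $x$ or any rival plan is already listed more often. The axiom extends this reasoning to every order. For $y\in X'$, let $\Delta_yg(k)=g(k)-g(k+y)$.

\begin{axiom}[Alternation]
For all $x\in X$, all $k$, and all $y_1,\dots,y_m\in X'$ with $m\ge1$ and repetitions allowed,
\[
\Delta_{y_1}\cdots\Delta_{y_m}p_r(x,k)\ \begin{cases}\le0&\text{if }x\in\{y_1,\dots,y_m\},\\ \ge0&\text{otherwise.}\end{cases}
\]
\end{axiom}

\begin{theorem}\label{thm:ira}
A rule $p_r$ is generated by a continuous IRA population if and only if it satisfies Continuity and Alternation.
\end{theorem}

Alternation restricts the share of one alternative at a time and never mentions a ranking. The proof turns each share into a measure on a cube, using Hausdorff's moment theorem. Because shares sum to one, these measures obey a conservation law. They are therefore the transition flows of a Markov chain that lowers one coordinate at a time. A path of the chain is a DM. The order in which coordinates move is her preference, and the distances they move are her attention probabilities.

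For the uniqueness result, define the DM's \emph{profile at $x$} by $a^x(y)=a(y)\one\{y\succeq x\}$ for $y\in X'$. Distributions of profiles are understood as finite-dimensional distributions. Say that \emph{attention reveals rank} if, for every finite $F\subseteq X'$, there is a Borel function $h_F$ such that $h_F(a^x|_F)=x$ almost surely on $\{x\succ r\}$, for each $x\in F$.

\begin{theorem}\label{thm:unique}
Two continuous IRA populations generate the same $p_r$ if and only if, for every $x\in X$, they give $a^x$ the same (unnormalized) distribution on the event $\{x\succeq r\}$. In that case:
\begin{enumerate}
\item[(i)] They have the same distribution of $a$ and the same full-attention shares
\[
\rho_r(x,S)=\PP(x=\max(\succ,S)),\qquad S\ni r.
\]
\item[(ii)] If attention reveals rank in either population, they have the same joint distribution of $a$ and the ranking of the alternatives above $r$.
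\end{enumerate}
\end{theorem}

Part (ii) shows that correlation can help the analyst. Suppose preferences are standard and people attend more to what they like: $\gamma(x)=g_x(U(x))$, where the functions $g_x$ are strictly increasing, common to all DMs, and unknown. Attention reveals rank, because $x$ minimizes $g_y^{-1}(a^x(y))$ over the support of $a^x$. The distribution of rankings above $r$ is then identified. Under full attention, it generally is not \citep{Turansick}.

Independence at the individual level turns out to cost little in the aggregate.

\begin{corollary}\label{cor:cra}
If $p_r$ satisfies Continuity and is generated by a CRA population with standard preferences, then it is generated by a continuous IRA population.
\end{corollary}

The two populations need not have the same preferences. Blindness to a whole region under CRA appears as dislike of that region under IRA. This is why Theorem~\ref{thm:unique} needs $\gamma>0$, and why Theorem~\ref{thm:cra} restricts preferences.

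\section{Discussion}\label{sec:discussion}

\subsection{Behavioral Implications}

\textbf{Inattention and Switching Costs:} Telling these apart is a central problem in applied work on inertia \citep{Heiss}. For $r,s\in S$, the gain to $r$ from being the reference instead of $s$ is $p_r(r,S)-p_s(r,S)$. The part that would remain under full attention is $\rho_r(r,S)-\rho_s(r,S)$. This part is due to preferences and the rest is due to attention. Theorem~\ref{thm:unique} identifies both, with no assumption linking the populations at different references.

\textbf{Inattention and Taste Shocks:} The model also rules out familiar behavior. The logit rule $p_r(x,S)=1/|S|$ satisfies Continuity. With no rival offer, a third copy of $x$ raises its share from $2/3$ to $3/4$. With one rival it raises the share from $1/2$ to $3/5$, which is a larger gain. Alternation fails, so no continuous IRA population can imitate this rule.

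\subsection{Reference-Independent Preferences}

For a single DM, the axioms of KS imply that each menu has exactly one alternative that she never abandons when it is the reference. The population version of this property is
\begin{equation}\label{eq:one}
\sum_{r\in S}\rho_r(r,S)=1.
\end{equation}
It is exactly what reference-independent preferences require of retention rates.

\begin{proposition}\label{prop:common}
Suppose every $p_r$ satisfies Continuity and Alternation, and let $F\subseteq X$ be finite. Then \eqref{eq:one} holds for all nonempty $S\subseteq F$ if and only if there are a single random linear order $\succ$ on $F$ and random maps $\gamma_r:F\to(0,1]$ such that
\[
p_r(r,k)=\E\prod_{y\succ r}(1-\gamma_r(y))^{k(y)}
\]
for all $r\in F$ and all multisets $k$ on $F\setminus\{r\}$.
\end{proposition}

With linear preferences, Theorems~\ref{thm:first} and~\ref{thm:cra} give a direct test whenever they deliver point identification: compare the distributions identified at different references. For unrestricted preferences, we do not have axioms under which one distribution of rankings accounts for all choice probabilities at all references.

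\subsection{Data Requirements}

Our results concern identification. They assume that menus are assigned independently of types, and they use limits of exact choice probabilities. Recovering high derivatives and continuing them analytically will be statistically demanding, and we make no claim about rates of estimation. The location of the reference matters in Theorems~\ref{thm:first} and~\ref{thm:jets}. It plays no part in the proofs of Theorems~\ref{thm:ira} and~\ref{thm:unique}. Those results also apply when each person has her own unobserved status quo outside the set of offers, provided the analyst sees how many people keep it.

\subsection{Related Literature}\label{sec:lit}

\textbf{Heterogeneous Preferences and Attention:} KS and \citet{CMMS} allow general attention with a single preference. \citet{ABKK} allow heterogeneous preferences that are independent of attention, and rely on a dominated default. \citet{Gibbard} uses variation in frames, and \citet{AA} use asymmetries in demand responses. \citet{DMMT} recover moments of the distribution of attention, using several choices per person when tastes are unknown. Our limit $J_N$ resembles their consideration capacity. \citet{KA} and \citet{BCMT} allow correlation and obtain partial identification, the latter under a lower bound on the size of choice sets.

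The closest point identification results are those of \citet{BMT} and \citet{AS}, who both allow correlation. The former study a scalar preference parameter and restrict how consideration responds to the regressors. The latter use one set of instruments that moves only preferences and another that moves only choice sets. In Theorems~\ref{thm:first} and~\ref{thm:jets}, every attribute of every alternative may affect attention. The price is that the data must contain near duplicates. \citet{ACZ} also recover preferences from local variation, in a search model with a hidden attribute. \citet{Allen} and \citet{BM} show that stable consideration sets can be absorbed into sufficiently flexible preferences, which is the equivalence noted after Corollary~\ref{cor:cra}.

\textbf{Random Utility:} The use of duplicates goes back to \citet{Debreu} and is central in \citet{GNP}. Our proof of Theorem~\ref{thm:ira} adapts the network flow proof by \citet{Fiorini} of the theorem of \citet{Falmagne}, with the lattice of subsets replaced by a cube. Theorem~\ref{thm:unique}(ii) rests on the observation that flows decompose uniquely when paths do not merge, as in \citet{Turansick}. Lemma~\ref{lem:cw} is a version of the Cram\'er--Wold argument used for random coefficients by \citet{IT}. Mixtures of independent consideration models, which appear in the proof of Proposition~\ref{prop:finite}, are used for estimation by \citet{CS}.

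\appendix
\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:finite}}

Fix $r$. Let $Q\subseteq X'$ contain each $x$ independently with probability $\gamma(x)$, so that the DM chooses the best element of $(Q\cap S)\cup\{r\}$. For $\succ$ in the support of $\nu$, let $q_\succ(Q)>0$ be the joint probability of $\succ$ and $Q$. Add $\nu'(\succ)-\nu(\succ)$ to $q_\succ(\emptyset)$. For $\nu'$ near $\nu$, the new vector $q'_\succ$ is strictly positive and has total mass $\nu'(\succ)$. Choices are unchanged, since $Q=\emptyset$ always leads to $r$ and the additions sum to zero.

Consider the square matrix whose columns are the product distributions of $Q$ with $\gamma\in\{\eta,1-\eta\}^{X'}$. Suitably ordered, it tends to the identity as $\eta\downarrow0$. For small $\eta$, each $q'_\succ$ is therefore a positive combination of its columns. The coefficients define the required IRA population. \qed

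\subsection{Proof of Theorem~\ref{thm:first}}

\begin{lemma}\label{lem:cw}
Let $\nu,\nu'$ be finite measures on the unit sphere and let $v\ne0$. If they agree on $\{u:u\cdot v>0,\ u\cdot w>0\}$ for Lebesgue almost every $w$, then their restrictions to $\{u:u\cdot v>0\}$ coincide.
\end{lemma}

\begin{proof}
On this hemisphere put $z=u/(u\cdot v)$, so that $u=z/|z|$. We have $z\cdot w>s$ if and only if $u\cdot(w-sv)>0$. By Fubini's theorem, for almost every $w$ the two distributions of $z\cdot w$ agree on $(s,\infty)$ for almost every $s$, and so are equal. The two distributions of $z$ thus have Fourier transforms that agree almost everywhere, and by continuity everywhere.
\end{proof}

Take two populations in the class that generate $p_r$, and fix $N$. For almost every pair $(v,w)$, the vectors $e_1=v$ and $e_i=iw$ for $2\le i\le N$ are distinct. By Fubini's theorem we may also assume that $u\cdot v\ne0$ and $u\cdot w\neq0$ almost surely in both populations. For $B\subseteq[N]$ and small $\varepsilon>0$, consider the menu consisting of $r$ and the distinct points
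\[
x_i=r+\varepsilon e_i\quad(i\in B),\qquad x_i=r+\varepsilon^2e_i\quad(i\notin B).
\]
Scale a DM's utility so that its gradient at $r$ is $u$. Then $U(x_i)-U(r)$ equals $\varepsilon\,u\cdot e_i+o(\varepsilon)$ for $i\in B$, and is $O(\varepsilon^2)$ for $i\notin B$. For small $\varepsilon$, she therefore chooses a point indexed by $B$ if and only if she considers some $x_i$ with $i\in B$ and $u\cdot e_i>0$. By continuity of attention and dominated convergence, the probability that no point indexed by $B$ is chosen tends to
\[
G(B)=\PP(\text{no }i\in B\cap I\text{ has }u\cdot e_i>0).
\]
Here $I$ is drawn from the DM's limiting distribution, which does not depend on $B$. Given the DM and $J_N=j$, it is uniform over the sets of size $j$. Inclusion and exclusion give, for $1\le m\le N$,
\begin{equation}\label{eq:tri}
\begin{split}
\sum_{B\subseteq[m]}(-1)^{|B|}G(B)&=\PP([m]\subseteq I,\ u\cdot e_i>0\text{ for all }i\le m)\\
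&=\sum_{j=m}^N\frac{\binom jm}{\binom Nm}\,\PP(J_N=j,\ u\cdot e_i>0\text{ for all }i\le m).
\end{split}
\end{equation}
The left side is the same in both populations. For $m\ge2$, the condition on $u$ is simply $u\cdot v>0$ and $u\cdot w>0$. Solving \eqref{eq:tri} for $m=N,N-1,\dots,2$ in turn shows that the populations agree on
\[
\PP(J_N=j,\ u\cdot v>0,\ u\cdot w>0),\qquad j\ge2.
\]
By Lemma~\ref{lem:cw}, the measures $\PP(u\in\cdot\,,J_N=j)$ agree on the open hemisphere of almost every $v$. Finitely many of these hemispheres cover the sphere, so the measures are equal. The rest of the distribution of $u$ has mass $1-\PP(J_N\ge2)$ in both populations. Taking the infimum over $N$ gives the bound $1-\beta$.

Finally, \eqref{eq:tri} with $m=1$ now shows that the populations agree on $\PP(J_N=1,\ u\cdot v>0)$ for almost every $v$. If $u\cdot\bar v>0$ almost surely, Lemma~\ref{lem:cw} applied to the hemisphere of $\bar v$ settles the case $j=1$. \qed

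\subsection{Proof of Theorem~\ref{thm:jets}}

\textbf{Part (i).} Fix $L$ and $m_L\le m\le N$. The polynomials on $\R^{d-1}$ of degree at most $L$ that vanish at $0$ form a space of dimension $m_L$, and point evaluations span its dual. So we can choose distinct nonzero $\tau_1,\dots,\tau_m$ such that the values at $\tau_1,\dots,\tau_{m_L}$ determine a member of this space. For $y\in\R^m$, let $\Lambda_\varepsilon y$ be the coefficient vector of the member that takes the value $y_i$ at $\varepsilon\tau_i$ for each $i\le m_L$.

Put $f^\varepsilon=(f(\varepsilon\tau_1),\dots,f(\varepsilon\tau_m))$. At these nodes, $f$ differs from its Taylor polynomial of degree $L$ by $O(\varepsilon^{L+1})$. Rescaling the nodes shows that this changes an interpolated coefficient of order $\ell\le L$ by $O(\varepsilon^{L+1-\ell})$. Hence, for every DM,
\begin{equation}\label{eq:jet}
\Lambda_\varepsilon f^\varepsilon\to\theta_L\qquad\text{and}\qquad f^\varepsilon=O(\varepsilon).
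\end{equation}

Offer $r$, the points $x_i=(\varepsilon\tau_i,y_i)$ for $i\le m$, and $N-m$ further points. Take $y$ in the box $[-\sqrt\varepsilon,\sqrt\varepsilon]^m$, with $\varepsilon$ so small that $(x_1,\dots,x_m,r,\dots,r)$ lies in the neighborhood where attention is smooth. Let the further points tend to $r$, and let $H_\varepsilon(y)$ be the limiting probability that none of $x_1,\dots,x_m$ is chosen.

If $y_i<f_i^\varepsilon$, then $x_i$ loses to $r$. If $y_i>f^\varepsilon_i$, it beats $r$ and, by continuity of $U$, eventually beats the further points. For almost every $y$, equality has probability zero. For such $y$ the limit exists, and
\[
H_\varepsilon(y)=\E\sum_{I\subseteq[N]}g_I(y)\prod_{i\in I\cap[m]}\one\{y_i<f_i^\varepsilon\},\qquad g_I(y)=\mu_I(x_1,\dots,x_m,r,\dots,r).
\]

Let $\varphi:\R^{m_L}\to[-1,1]$ be smooth. Let $\chi:\R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to one near zero. Define
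\[
\psi(y)=\varphi(\Lambda_\varepsilon y)\prod_{i\le m}\chi(y_i/\sqrt\varepsilon),\qquad
Z_\varepsilon=\int H_\varepsilon(y)\,\partial_1\cdots\partial_m\psi(y)\,dy.
\]
The number $Z_\varepsilon$ is determined by $p_r$. Exchange the integral with the expectation, and integrate by parts once in each coordinate. Depending on whether $i\in I$, the identity used in coordinate $i$ is
\[
\int_{-\infty}^{f_i^\varepsilon}g\,\partial_ih\,dy_i=(gh)\big|_{y_i=f_i^\varepsilon}-\int_{-\infty}^{f_i^\varepsilon}h\,\partial_ig\,dy_i
\qquad\text{or}\qquad
\int g\,\partial_ih\,dy_i=-\int h\,\partial_ig\,dy_i,
\]
where all products are zero outside the box.

Each $I$ contributes at most $2^m$ terms, and no derivative of $\psi$ remains in any of them. A term with no integral arises only when $[m]\subseteq I$, and it equals $g_I(f^\varepsilon)\psi(f^\varepsilon)$. Every other term integrates $\psi$ times a derivative of $g_I$ over at least one coordinate, and each such coordinate ranges over an interval of length at most $2\sqrt\varepsilon\le1$. That term is at most $2K\sqrt\varepsilon$ in absolute value, where $K$ is the integrable bound on the derivatives of attention. By \eqref{eq:jet} and dominated convergence,
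\[
\lim_{\varepsilon\downarrow0}Z_\varepsilon=\E\Big[\varphi(\theta_L)\sum_{I\supseteq[m]}\mu_I(r,\dots,r)\Big]
=\sum_{j=m}^N\frac{\binom jm}{\binom Nm}\,\E\big[\varphi(\theta_L)\one\{J_N=j\}\big].
\]
Solving for $m=N,N-1,\dots,m_L$ determines $\E[\varphi(\theta_L)\one\{J_N=j\}]$ for every $j\ge m_L$. Bounded smooth functions determine a finite measure, which proves the first claim. Since $m_L\to\infty$, condition \eqref{eq:unbounded} is determined as well.

\textbf{Part (ii).} By part (i), the distributions of $\theta_L$ in two populations that generate $p_r$ differ on any set by at most $1-\sup_N\PP(J_N\ge m_L)=0$. So the distribution of the whole Taylor series is determined.

It remains to check that $f(t)$ is a fixed measurable function of that series. We use Mittag-Leffler summation \citep[Section 4.11]{Hardy}: if $h$ is holomorphic near the segment $[0,1]$ and has Taylor series $\sum h_ns^n$ at zero, then $h(1)=\lim_{\delta\downarrow0}\sum_nh_n/\Gamma(1+\delta n)$. Since $T$ is convex and $f$ is analytic, this applies to $h(s)=f(st)$. Each $h_n$ is a fixed linear combination of Taylor coefficients of $f$, which completes the proof. \qed

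\subsection{Proof of Theorem~\ref{thm:cra}}

For $x\in X_0$, let $A_x=\{y\in A:u\cdot y>u\cdot x\}$. For finite $B\subseteq X_0\setminus\{x\}$,
\[
p_r(x,B\cup\{x,r\})=\PP(x\in A,\ A_x\cap B=\emptyset).
\]
The events that a set avoids a given finite $B$ are closed under intersection, include the whole space, and generate the product $\sigma$-algebra. So $p_r$ determines the distribution of $A_x$ on $\{x\in A\}$.

A \emph{half-ball at $x$ with direction $v$} is a set $\{y:|y-x|<\delta,\ v\cdot(y-x)>0\}$, where $\delta>0$ and $|v|=1$. Call $x$ a \emph{witness} if $x\in A$ and the closure of $A_x$ contains a half-ball at $x$. Let $W$ be the set of witnesses. Every point of $A$ in the interior of its closure is a witness, and half-balls are open. Thus $W\ne\emptyset$ if and only if $A$ is somewhere dense.

Since $A_x\subseteq\{y:u\cdot(y-x)>0\}$, the half-ball at a witness must have direction $u$. To read off this direction measurably, consider the pairs $(G,v)$ such that $G\subseteq X_0\cap\{y:v\cdot(y-x)>0\}$ and the closure of $G$ contains a half-ball at $x$ with direction $v$. They form a Borel set, since the last condition can be checked with rational radii and rational points. Each $G$ has at most one $v$. By the Lusin--Souslin theorem, a Borel injection between standard Borel spaces has a Borel image and a Borel inverse. So on $\{x\in A\}$ the event $x\in W$ is a Borel condition on $A_x$, and on $\{x\in W\}$ the vector $u$ is a fixed Borel function of $A_x$. Therefore $p_r$ determines the distribution of $(u,A_x)$ on $\{x\in W\}$.

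If $y\in A_x$, then $A_y=\{z\in A_x:u\cdot z>u\cdot y\}$. Hence $(u,A_x)$ determines $W\cap A_x$. A finite nonempty $B\subseteq X_0$ almost surely has a unique worst element, so
\begin{equation}\label{eq:wit}
\PP(u\in E,\ B\subseteq W)=\sum_{x\in B}\PP(x\in W,\ u\in E,\ B\setminus\{x\}\subseteq W\cap A_x),
\end{equation}
and the right side is determined. Inclusion and exclusion determine $\PP(u\in E,\ B\cap W\ne\emptyset)$. Letting $B$ increase to $X_0$ proves the first claim.

The events on the left of \eqref{eq:wit} are closed under intersection, and countably many of them cover $\{W\neq\emptyset\}$. They therefore determine the distribution of $(u,W)$ on that event. If $Q\cap X_0$ is dense, then $A$ is dense in the open set $\{x\in X:u\cdot(x-r)>c\}$, so $W=A$. When this set is nonempty, convexity of $X$ and $c\ge0$ give $c=\inf_{x\in A}u\cdot(x-r)$. \qed

\subsection{Proof of Theorem~\ref{thm:ira}}

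We write $p$ for $p_r$, put $b=1-a$, and use the convention $0^0=1$. Consider the equations
\begin{equation}\label{eq:rep}
p(r,k)=\E\prod_yb(y)^{k(y)},\qquad
p(x,k)=\E\Big[\big(1-b(x)^{k(x)}\big)\prod_{y\succ x}b(y)^{k(y)}\Big]\quad(x\in X'),
\end{equation}
where $y$ ranges over $X'$. An IRA population generates $p$ exactly when \eqref{eq:rep} holds for multisets without repeated elements.

\subsubsection{Necessity}

Take a continuous IRA population and menus that converge to $k$, with $x_i^n\to x_i$. Every subsequence has a further subsequence along which two properties hold almost surely. First, $a(x_i^n)\to a(x_i)$ for each $i$. Second, $x_i\succ x_j\succ r$ implies $x_i^n\succ x_j^n$ for large $n$.

Fix a DM with these properties. An entry with $a(x_i)=0$ is a noticed improvement with vanishing probability. The other entries are eventually ranked above $r$, and across clusters they are ranked as their limits are. She chooses from the cluster of $x$ when she notices an improvement in it and none in a better cluster. Her probabilities therefore converge to the integrands in \eqref{eq:rep}. Dominated convergence gives Continuity, and shows that \eqref{eq:rep} holds for every $k$.

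For $y\ne x$, the operator $\Delta_y$ multiplies the integrand of $p(x,k)$ by $a(y)\one\{y\succ x\}$. This is also true when $x=r$. The first application of $\Delta_x$ replaces $1-b(x)^{k(x)}$ with $-a(x)b(x)^{k(x)}$, and each later one multiplies by $a(x)$. Alternation follows.

\subsubsection{Sufficiency}

We use the multivariate Hausdorff moment theorem \citep{HS}. Let $F$ be finite and write $z^k=\prod_{y\in F}z_y^{k(y)}$. A function $g$ of multisets on $F$ has the form $g(k)=\int z^k\,d\lambda$ for a finite measure $\lambda$ on $[0,1]^F$ if and only if $g$ and all its iterated differences $\Delta_{y_1}\cdots\Delta_{y_m}g$ are nonnegative. Moreover, finite measures on $[0,1]^F$ with the same moments are equal.

\begin{lemma}\label{lem:flow}
For every finite $F\subseteq X'$, there are a random linear order $\succ$ on $F$ and a random $b\in[0,1]^F$ that satisfy \eqref{eq:rep} for all multisets on $F$.
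\end{lemma}

\begin{proof}
By Alternation, $p(r,k)=\int z^k\,d\lambda_r$ and $p(x,k+x)-p(x,k)=\int z^k\,d\sigma_x$ for finite measures $\lambda_r$ and $\sigma_x$, $x\in F$. Since $p(x,k)=0$ when $k(x)=0$,
\[
p(x,k)=\int\Big(\sum_{j<k(x)}z_x^j\Big)\prod_{y\neq x}z_y^{k(y)}\,d\sigma_x.
\]
Let $k$ consist of $n$ copies of $x$, and let $n\to\infty$. This gives $\int(1-z_x)^{-1}d\sigma_x\le1$. So $\sigma_x\{z_x=1\}=0$, and $\lambda_x=(1-z_x)^{-1}\sigma_x$ is a finite measure carried by $\{z_x<1\}$.

Let $R_x$ be the map that resets coordinate $x$ to one, and let $R_x\lambda_x$ be the image of $\lambda_x$. Then
\begin{equation}\label{eq:edge}
p(x,k)=\int\big[(R_xz)^k-z^k\big]\,d\lambda_x.
\end{equation}
Shares sum to one for every $k$. By uniqueness of moments, with $\delta$ the unit mass at $(1,\dots,1)$,
\begin{equation}\label{eq:flow}
\delta+\sum_{x\in F}\lambda_x=\lambda_r+\sum_{x\in F}R_x\lambda_x.
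\end{equation}

Call this measure $M$, and start a Markov chain at $(1,\dots,1)$. At a state $z$, it stops with probability $(d\lambda_r/dM)(z)$ and selects $x$ with probability $(d(R_x\lambda_x)/dM)(z)$. By \eqref{eq:flow}, these probabilities sum to one $M$-almost everywhere. After selecting $x$, the chain moves to a state $z'$ drawn from the conditional distribution of $\lambda_x$ given $R_xz'=z$. This lowers coordinate $x$ from one and changes nothing else. Each $x$ is thus selected at most once.

Let $C_j$ be the set of states with exactly $j$ coordinates below one. We claim that the state after $j$ moves has distribution $M|_{C_j}$ on the event that at least $j$ moves occur. For $j=0$, this holds because $M|_{C_0}=\delta$. If it holds for $j$, then on the event that move $j+1$ selects $x$, the new state has distribution $\lambda_x|_{C_{j+1}}$. Summing over $x$ and using the left side of \eqref{eq:flow} proves the claim for $j+1$.

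It follows that the final state has distribution $\lambda_r$. On the event that $x$ is ever selected, the state just after its selection has distribution $\lambda_x$. Let $b$ be the final state. Rank the selected alternatives in order of selection, followed by the others in a fixed order. The state just after $x$ is selected has coordinates $b(y)$ for $y\succeq x$ and one elsewhere. If $x$ is never selected, then $b(x)=1$. So \eqref{eq:edge} and the definition of $\lambda_r$ give \eqref{eq:rep}.
\end{proof}

Let $\Omega$ be the product of $[0,1]^{X'}$ and the set of linear orders on $X'$. It is compact and Hausdorff in the product topology, and the integrands in \eqref{eq:rep} are continuous on it. For each finite $F$, the Radon probability measures that satisfy \eqref{eq:rep} for multisets on $F$ form a weak$^*$ closed set. This set is nonempty, since the pair in Lemma~\ref{lem:flow} can be extended outside $F$ in a fixed way. These sets have the finite intersection property, so one measure satisfies \eqref{eq:rep} for all $k$.

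Now rank the alternatives with $b(x)<1$ above $r$ and the rest below $r$, preserving the order within each group. Set $\gamma=1-b$ on the first group and $\gamma=1$ on the second. The integrands in \eqref{eq:rep} are unchanged, so this IRA population generates $p$.

\begin{lemma}
This population is continuous.
\end{lemma}

\begin{proof}
First, the convergence in the Continuity axiom extends to sequences of tuples with repeated entries. To see this, replace the $n$th tuple by one with distinct entries, whose positions and cluster probabilities are within $1/n$ of the original. This is possible by the definition of $p$ on multisets.

If $x_n\to x$, then \eqref{eq:rep} gives
\[
\E\big(a(x_n)-a(x)\big)^2=p(r,2x_n)-2p(r,x_n+x)+p(r,2x)\to0.
\]
Similarly, for $w,z,z'\in X'$ with $w\notin\{z,z'\}$,
\begin{equation}\label{eq:square}
\E\Big[a(w)\big(a^w(z)-a^w(z')\big)^2\Big]=p(w,w+2z)-2p(w,w+z+z')+p(w,w+2z').
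\end{equation}
The right side tends to zero when $z$ and $z'$ converge to a common point of $X'$ and $w$ converges to a different one. When $w$ is ranked between $z$ and $z'$, the integrand is at least $a(w)\min\{a(z),a(z')\}^2$.

Let $x_n\to x$ and $y_n\to y\ne x$. On $\{x\succ y\succ r,\ y_n\succ x_n\}$, for large $n$, either $x\succ y\succ x_n$ or $y_n\succ x_n\succ y$. Apply \eqref{eq:square} with $(w,z,z')=(y,x,x_n)$ in the first case and $(x_n,y_n,y)$ in the second. The lower bounds converge in probability to $a(y)a(x)^2$ and $a(x)a(y)^2$. Both are positive on $\{x\succ y\succ r\}$, so each case has vanishing probability.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:unique}}

The integrand of $p(x,k)$ in \eqref{eq:rep} vanishes unless $x\succeq r$, and is then a function of $a^x$. This proves the ``if'' direction. Conversely, every continuous IRA population satisfies \eqref{eq:rep} for all $k$. So $p(r,\cdot)$ lists the moments of $1-a^r=b$, and for $x\in X'$,
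\[
p(x,k+x)-p(x,k)=\E\Big[a^x(x)\prod_y(1-a^x(y))^{k(y)}\Big].
\]
These moments determine the distribution of $a^x$ weighted by $a^x(x)$. The weight is positive exactly when $x\succ r$, and dividing by it gives the required distribution.

For (i), note that $a=a^r$. Since $\gamma>0$, an alternative $x$ is best in $S\ni r$ if and only if $x\succeq r$ and $a^x$ vanishes on $S\setminus\{x,r\}$.

For (ii), the property that defines $h_F$ depends only on the distributions just identified, so it holds in both populations. If $a|_F\neq0$, then $a|_F=a^x|_F$ for the worst $x\in F$ above $r$. Hence $x=h_F(a|_F)$ almost surely. Setting coordinate $x$ to zero gives the profile at the next alternative up, or the zero vector if there is none. Repeating this step recovers the ranking above $r$ from $a|_F$, by the same Borel function in both populations. \qed

\subsection{Proof of Corollary~\ref{cor:cra}}

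We check Alternation. Choose distinct points that converge to the entries of $k+y_1+\dots+y_m$. Consider the $2^m$ menus obtained by including any subset of the last $m$ points. Because preferences are standard, outside an event of vanishing probability, points in different clusters are ranked as their limits are. The indicator of choosing from the cluster of $x\in X'$ is then
\[
\one\{x\succ r\}\Big(1-\prod_{z\text{ in the cluster of }x}\one\{z\notin Q\}\Big)\prod_{z\text{ in a better cluster}}\one\{z\notin Q\},
\]
where $z$ ranges over the points offered. For $x=r$, only the last product appears. The iterated differences of these expressions have the required signs, as in the necessity proof of Theorem~\ref{thm:ira}. Take expectations, pass to the limit, and apply that theorem. \qed

\subsection{Proof of Proposition~\ref{prop:common}}

Let $k$ contain $n$ copies of each element of $S\setminus\{r\}$. By \eqref{eq:rep}, $p_r(r,k)\to\rho_r(r,S)$ as $n\to\infty$. If the stated representation exists, the limit also equals the probability that $r$ is best in $S$ under the common order. Summing over $r$ gives \eqref{eq:one}.

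Conversely, \eqref{eq:one} makes $\rho(x,S)=\rho_x(x,S)$ a random choice rule on $F$. By \citet{Falmagne}, such a rule is generated by a random linear order if and only if
\[
\sum_{S':\ S\subseteq S'\subseteq F}(-1)^{|S'\setminus S|}\rho(x,S')\ge0\qquad\text{for all }x\in S\subseteq F.
\]
Take a continuous IRA population that generates $p_x$, and let $V_x$ be the set of elements of $F$ ranked above $x$. Then $\rho(x,S)=\PP(V_x\cap S=\emptyset)$, so the sum equals $\PP(V_x=F\setminus S)\ge0$. We obtain a random order on $F$, and by the same identity its set of elements above $x$ is distributed as $V_x$. Given this order, draw $\gamma_x$ from the conditional distribution of $\gamma|_F$ in the population for $p_x$, conditioning on $V_x$ being equal to that set. The first equation in \eqref{eq:rep} gives the representation. \qed

\end{document}
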